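\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\alph*),itemsep=0pt,topsep=5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The tropical Lefschetz-Hopf trace formula\\ beyond matroidal automorphisms}
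\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that Rau's conjectural tropical trace formula holds for every endomorphism of a compact smooth tropical variety, and that it fails for a linear automorphism of $\R^2$. For proper endomorphisms of connected smooth varieties in $\R^N$, and so for all automorphisms of matroid fans, it holds up to an explicit sign. We also give a trace formula for arbitrary endomorphisms of matroid fans. In each case the two sides are compared through a fixed point index.
\end{abstract}

\section{Introduction}

For an endomorphism $\psi$ of a smooth tropical variety $X$, put
\[
 \Lambda(\psi)=\sum_{p,q}(-1)^{p+q}\Tr(\psi_*,H_{p,q}(X)),\qquad
 \Lambda^{\BM}(\psi)=\sum_{p,q}(-1)^{p+q}\Tr(\psi_*,H^{\BM}_{p,q}(X)),
\]
where the second number requires $\psi$ to be proper. Rau conjectured that $\Lambda^{\BM}(\psi)$ is the intersection number $\deg(\Gamma_\psi\cdot\Delta)$ of the graph with the diagonal \cite[Conjecture 1.2]{RauPH}, and treated the identity map, curves and tori. In \cite{RauLH} he proved $\deg(\Gamma_\psi\cdot\Delta)=\Lambda(\psi)$ for those automorphisms of a matroid fan $\Sigma_M$ which come from automorphisms of $M$. General automorphisms of $\Sigma_M$ were left open there. Our first result covers them.

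\begin{theorem}\label{thm:embedded}
Let $X\subset\R^N$ be a connected smooth tropical variety which is a finite union of polyhedra, for instance a matroid fan. Let $\psi$ be an endomorphism of $X$. It acts on the space of global affine functions modulo constants. Let $c(\psi)$ and $e(\psi)$ be the numbers of eigenvalues of this action in $(0,1)$ and in $(1,\infty)$, counted with algebraic multiplicity.
\begin{enumerate}
\item If $\psi$ is proper, then $\deg(\Gamma_\psi\cdot\Delta)=(-1)^{c(\psi)}\Lambda^{\BM}(\psi)$.
\item If $\psi$ is an automorphism, then $\deg(\Gamma_\psi\cdot\Delta)=(-1)^{e(\psi)}\Lambda(\psi)$.
\end{enumerate}
If the lineality space of $X$ is trivial, for instance if $X=\Sigma_M$ with $M$ connected, then the sign in each formula is $+1$.
\end{theorem}

On a matroid fan, $\Lambda(\psi)=\sum_p(-1)^p\Tr(\psi_*,\F_p(\Sigma_M))$. A matroidal automorphism has finite order, so $e(\psi)=0$ and (b) gives back the trace formula of \cite{RauLH}. In general the signs cannot be omitted.

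\begin{example}\label{ex:cat}
Let $X=\R^2$ and $\psi=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Graph and diagonal are transversal planes in $\R^4$, so $\deg(\Gamma_\psi\cdot\Delta)=|\det(1-\psi)|=1$. The groups $H_{p,0}$ and $H^{\BM}_{p,2}$ equal $\bigwedge^p\R^2$, all others vanish, and $\psi$ preserves the orientation. Hence $\Lambda(\psi)=\Lambda^{\BM}(\psi)=1-3+1=-1$.
\end{example}

So the conjecture is false, with either homology theory. The example also corrects the statement on $\R^N$ in \cite[Remark 1.3]{RauLH}; on a torus the determinant appears squared and the sign is invisible. With a different cohomology group, one obtains a formula on matroid fans which needs neither a sign nor any hypothesis.

\begin{theorem}\label{thm:fan}
Let $\psi$ be any endomorphism of a matroid fan $\Sigma$, with linear part $\Psi$. Let $V_+$ be the largest $\Psi$-invariant subspace of the span of $\Sigma$ on which all eigenvalues have modulus greater than $1$. Then
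\[
 \deg(\Gamma_\psi\cdot\Delta)=\sum_{p,q}(-1)^{p+q}\Tr\bigl(\Psi^*,H^q_c(\Sigma\cap V_+,\Omega^p_\Sigma)\bigr),
\]
where $\Omega^p_\Sigma$ is the sheaf of tropical $p$-forms on $\Sigma$.
\end{theorem}

This evaluates the multiplicity of every stable fixed point on every smooth variety. For compact varieties the conjecture is true.

\begin{theorem}\label{thm:compact}
Every endomorphism $\psi$ of a compact smooth tropical variety satisfies $\deg(\Gamma_\psi\cdot\Delta)=\Lambda(\psi)=\Lambda^{\BM}(\psi)$.
\end{theorem}

Here we allow points of higher sedentarity, as hoped for in \cite[Remark 1.6]{RauPH}. The multiplicity of such a fixed point is, by definition, the one computed inside its sedentarity stratum (Section~\ref{sec:stable}).

Our last result locates the obstruction on abstract non-compact varieties. We call $(X,\psi)$ of \emph{finite type} if $X$ and $\psi$ are described by finitely many polyhedra (Definition~\ref{def:finite}). A real number $\lambda$ is an \emph{eigenvalue at infinity} if some cell contains a half-line $x+\R_{\geq0}v$, $v\ne0$, together with its image, and $\psi(x+sv)=\psi(x)+\lambda sv$ for all $s\geq 0$.

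\begin{theorem}\label{thm:finite}
Let $(X,\psi)$ be of finite type.
\begin{enumerate}
\item If $\psi$ is proper and has no eigenvalue at infinity in $(0,1)$, then $\deg(\Gamma_\psi\cdot\Delta)=\Lambda^{\BM}(\psi)$.
\item If $\psi$ has no eigenvalue at infinity in $(1,\infty)$, then $\deg(\Gamma_\psi\cdot\Delta)=\Lambda(\psi)$.
\end{enumerate}
\end{theorem}

In \cite{RauLH} the two sides are linked by a beta invariant. We link them by a fixed point index. It is defined for continuous maps equipped with an action on tropical forms, so a map can be deformed while this action is kept. The cycle class of the diagonal of a fan carries no information \cite[Remark 1.7]{RauPH}, but its refinement with support on $\Delta$ does. We show that the intersection number of a linear map $\Psi$ is the index of $t\Psi$ for $t\neq 1$ close to $1$, and that fixed points along which $\psi$ fixes a lineality direction contribute nothing.

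\begin{remark}
The index is modelled on the classical one \cite{Dold} and on the local terms of the Lefschetz formula for constructible sheaves \cite[Section 9.6]{KS}. Computing such terms on an expanding subspace, as in Theorem~\ref{thm:fan}, is an idea from \cite{KS,GM}; see also \cite{IMT}. We prove the versions we need. The new step is the comparison with the tropical intersection product of \cite{Shaw,FR}. It uses the equations of the diagonal from \cite{FR,RauPH}.
\end{remark}

\begin{remark}
Without the hypotheses of Theorem~\ref{thm:finite}, the two sides can differ by more than a sign (Example~\ref{ex:twisted}). Proposition~\ref{prop:ends} expresses the difference as a sum of jumps of the index, one for each offending eigenvalue, but we have no closed form for it on abstract varieties. We make no claim about non-compact pairs which are not of finite type.
\end{remark}

\section{Preliminaries}

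\subsection{Notational summary}

\begin{tabular}{lp{0.76\linewidth}}
$\T$ & $\R\cup\{-\infty\}$\\
$\Sigma_M$ & projective fan of a loopless matroid $M$; a \emph{matroid fan} is a fan whose support is isomorphic to that of some $\Sigma_M$\\
$X$ & smooth tropical variety of dimension $n$\\
$\Sigma_x$ & star of $x\in X$ inside its sedentarity stratum\\
$T_x$, $L_x$ & linear span and (maximal) lineality space of $\Sigma_x$\\
$X_k$ & the \emph{stratum} $\{x:\dim L_x=k\}$\\
$\Omega=\bigoplus\Omega^p$ & sheaf of real tropical forms, with stalks $\Omega^p_x=\F_p(\Sigma_x)^*$\\
$H(Z)$ & $\bigoplus_{p,q}H^q(Z,\Omega^p_X|_Z)$ for $Z\subset X$; similarly $H_c(Z)$ with compact supports, and $H_Z(X)$ with supports in $Z$\\
$\Lambda(f;Z)$ & trace of $f^*$ on $H(Z)$, with sign $(-1)^{p+q}$ in bidegree $(p,q)$
\end{tabular}

\subsection{Stable fixed points}\label{sec:stable}

We follow \cite{JSS,GS}. A smooth tropical variety is locally isomorphic to an open subset of $\Sigma\times\T^r$ with $\Sigma$ a matroid fan. Morphisms are continuous maps which pull back integer affine functions to integer affine functions. Stars and products of matroid fans are matroid fans (\cite[Lemma 2.2]{FR}, \cite[Section 2.1]{RauPH}). So are quotients by rational subspaces of the lineality space, because $\Sigma_M$ is the product of its lineality space and the fans of the components of $M$ (cf.\ \cite[Lemmas 2.1, 2.3]{FR}).

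Each $x\in X$ thus has a \emph{standard chart}
\[
 \{(y,z)\in\Sigma_x\times\T^r: |y|<\delta,\ z_j<0\text{ for all }j\},\qquad x=(0,-\infty).
\]
In this chart, the points of $L_x\times\{-\infty\}$ lie in the stratum of $x$ and all other points have a larger lineality space. Hence $X_k$ is a $k$-dimensional affine manifold, $\Omega$ is locally constant on it, and $X_0\cup\dots\cup X_k$ is closed.

Near a fixed point $x$, an endomorphism has the form
\begin{equation}\label{eq:local}
 \psi(y,z)=(Dy,\psi_2(y,z)),
\end{equation}
where $D$ is an integer linear endomorphism of $\Sigma_x$. Each coordinate of $\psi_2$ is either identically $-\infty$ or equal to $\sum_jC_{ij}z_j+B_iy+b_i$. In the second case, continuity at $x$ forces the integers $C_{ij}$ to be non-negative and not all zero. We put
\[
 m_x(\psi)=\deg(\Gamma_D\cdot\Delta),\qquad \deg(\Gamma_\psi\cdot\Delta)=\sum_{x\in\Fix\psi}m_x(\psi),
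\]
the first product being taken in $\Sigma_x\times\Sigma_x$. If $r=0$ everywhere, which is the setting of Rau's conjecture, this is the usual intersection number, since the product is defined locally \cite[Section 6]{FR}. For $r>0$ it is a definition. It gives multiplicity $1$ to an infinite fixed point of a curve, as in \cite{RauPH}.

For a matroid fan $\Sigma$ of dimension $n$, there are piecewise integer linear functions with $\Delta=g_n\cdots g_1\cdot(\Sigma\times\Sigma)$ \cite[Proposition 2.6]{RauPH}. For any such functions,
\begin{equation}\label{eq:cut}
 \Gamma_\psi\cdot\Delta=g_n\cdots g_1\cdot\Gamma_\psi
\end{equation}
by \cite[Theorem 4.5(6)]{FR}. We need nothing else about the $g_i$.

\subsection{Tropical cohomology}

The groups $H(X)$ and $H_c(X)$ are dual to tropical homology and to its Borel-Moore version. So $\Lambda(\psi)=\Lambda(\psi;X)$, and $\Lambda^{\BM}(\psi)$ is the alternating trace on $H_c(X)$.

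By \cite{JSS}, the superforms of bidegree $(p,\bullet)$ with the differential $d''$ form a fine resolution of $\Omega^p$. Compactly supported forms can be integrated over tropical cycles, and Stokes' theorem holds. Products are graded commutative for the total degree $p+q$. We use the volume form $d'x_1\wedge d''x_1\wedge\dots\wedge d'x_n\wedge d''x_n$, so that Fubini's theorem holds without signs.

Poincar\'e duality \cite[Theorem 2]{JSS} states that integration gives $H(X)\cong H_c(X)^*$. Applying it to $X$ and $X\setminus Z$, the five lemma yields
\begin{equation}\label{eq:duality}
 H_Z(X)\cong H_c(Z)^*\qquad\text{for $Z\subset X$ closed.}
\end{equation}
We have $\Omega_{X\times X'}=\Omega_X\boxtimes\Omega_{X'}$, so $H_c$ satisfies the K\"unneth formula. For this and other generalities on sheaves see \cite[Chapter II]{KS}.

By \eqref{eq:duality} there is a unique class $\tau=\tau_X\in H_\Delta(X\times X)$, of bidegree $(n,n)$, with
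\begin{equation}\label{eq:thom}
 \int_{X\times X}\tau\alpha=\int_\Delta\alpha\qquad\text{for all }\alpha\in H_c(\Delta).
\end{equation}
This \emph{Thom class} is compatible with restriction to open subsets, and $\tau_{X\times X'}=\tau_X\times\tau_{X'}$.

\section{Framed maps and their fixed point index}

\subsection{The index}

Let $Z\subset X$ be locally closed. A \emph{framed map} $f\colon Z\to X'$ is a continuous map with a homomorphism $f^{-1}\Omega_{X'}\to\Omega_X|_Z$ of sheaves of graded algebras, its \emph{framing}. Morphisms are framed maps, and framed maps act on cohomology. A \emph{homotopy} is a continuous map $F\colon Z\times[0,1]\to X'$ with such a homomorphism $F^{-1}\Omega_{X'}\to \mathrm{pr}^{-1}(\Omega_X|_Z)$. Homotopic maps induce the same map on cohomology, and on $H_c$ if $F$ is proper.

Most of our homotopies arise as follows. Let $f_0$ be framed, and let $(f_s)$ be a continuous deformation such that each path $s\mapsto f_s(x)$, $0\le s<1$, stays in one stratum. Since $\Omega$ is constant along these paths, the framing extends canonically over $Z\times[0,1)$, and then over $Z\times[0,1]$ by adjunction. We call this a \emph{slide}. While the paths remain in a chart, a slide does not change the pullbacks of the coordinate $1$-forms.

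\begin{definition}
Let $U\subset X$ be open and $f\colon U\to X$ a framed map with compact fixed point set. Its \emph{index} is
\[
 \ind(f,U)=\int_U(\id,f)^*\tau .
\]
We omit $U$ if $U=X$.
\end{definition}

The integrand lies in $H_{\Fix f}(U)$. Hence the index depends only on $f$ near $\Fix f$, and it is additive when $\Fix f$ is split into open and closed subsets. It is invariant under homotopies whose fixed points stay in a compact set, and it is multiplicative for products of framed maps.

\begin{lemma}\label{lem:trace}
Let $N\subset X$ be compact and $f\colon N\to X$ a framed map with $f(N)\subset\inte N$. Then $f^*$ has finite rank on $H(N)$, and $\ind(f,\inte N)=\Lambda(f;N)$. If moreover $A\subset N$ is compact and $f(A)\subset\inte A$, then
\[
 \ind(f,\inte N\setminus A)=\Lambda(f;N)-\Lambda(f;A).
\]
\end{lemma}

\begin{proof}
Put $O=\inte N$ and $Z=f(N)$. The restriction of $\tau$ to $O\times Z$ has compact support. So it gives a finite sum $\sum b_i\times a_i$ with homogeneous $b_i\in H_c(O)$ and $a_i\in H(Z)$, whose degrees have equal parity. For $\alpha\in H(O)$ and $\beta\in H_Z(O)$, equation \eqref{eq:thom} gives
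\[
 \sum_i\int\alpha b_i\int a_i\beta=\int\tau\cdot(\alpha\times\beta)=\int\alpha\beta .
\]
By \eqref{eq:duality}, $\alpha|_Z=\sum_i(\int\alpha b_i)\,a_i$. Therefore $f^*\alpha=\sum_i(\int\alpha b_i)f^*a_i$ for $\alpha\in H(N)$. This operator has finite rank, and its alternating trace is
\[
 \sum_i(-1)^{\deg a_i}\int f^*a_i\cdot b_i=\sum_i\int b_i\cdot f^*a_i=\int_O(\id,f)^*\tau .
\]
For the last statement, apply this to $N$ and to $A$ and subtract.
\end{proof}

\subsection{Degenerate fixed points}

At a fixed point $x$ of a framed map $f$, the framing acts on $\Omega^1_x=T_x^*$ as the transpose of a linear map $D_xf\colon T_x\to T_x$. We call $x$ \emph{degenerate} if $D_xf$ fixes a non-zero vector of $L_x$.

\begin{lemma}\label{lem:vanishing}
If $\Fix f$ is compact and consists of degenerate points, then $\ind(f,U)=0$.
\end{lemma}

\begin{proof}
We first work in a standard chart at a fixed point $x$. Put $\Sigma=\Sigma_x$, $m=\dim\Sigma$ and $D=D_xf$, and choose $0\ne w\in L_x$ with $Dw=w$. On a neighbourhood $W$ of $x$, the map $f$ has values in the chart and its framing acts on the forms $dy_i$ by $D^*$. We claim that any framed map $g$ with these two properties, defined on an open set $W'\subset W$ and with compact fixed point set, has index zero.

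Write $\tau=\tau_\Sigma\times\tau_{\T^r}$. Contraction $\iota_w$ is a derivation of $\Omega_\Sigma$, since $w$ is tangent to all facets, and likewise $\iota=\iota_{(w,w)}$ is a derivation of $\Omega_{\Sigma\times\Sigma}$. For $\alpha\in H_c(\Delta)$ of bidegree $(m+1,m)$, both $\tau_\Sigma\alpha$ and the pullback of $\alpha$ to $\Sigma$ vanish for degree reasons. Hence
\[
 \int(\iota\tau_\Sigma)\alpha=\pm\int\tau_\Sigma\,\iota\alpha=\pm\int_\Delta\iota\alpha=0,
\]
and $\iota\tau_\Sigma=0$ by \eqref{eq:duality}. The class $\tau_\Sigma$ is pulled back to $W'$ through the sheaf map $a\boxtimes b\mapsto a\wedge D^*b$. This map takes values in $\Omega_\Sigma$ and intertwines $\iota$ with $\iota_w$. So the pullback is a class (with supports) with coefficients in $\Omega^m_\Sigma$ which is killed by $\iota_w$. But on $\Omega_\Sigma^m$ the map $\iota_w$ has a left inverse, namely the product with a constant $1$-form taking the value $1$ on $w$. Thus the pullback vanishes, and the claim follows.

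It remains to split $\Fix f$ into small pieces. Cover it by finitely many open sets $U_i$, each relatively compact in a set $W$ as above. We may assume that $S=\bigcup\partial U_i$ meets each $X_k$ in a Lebesgue null set, because all but countably many level sets of a continuous function do so. Under small slides supported in a fixed compact set, the fixed points stay in $\bigcup U_i$, the two properties persist on each $\overline{U_i}$, and a compact set without fixed points acquires none. We use such slides to remove all fixed points from $S$.

Suppose that $S\cap X_j$ contains no fixed point for $j<k$. Then $S\cap X_k\cap\Fix f$ is compact. Cover a neighbourhood of it in $S\cap X_k$ by finitely many compact sets $K\subset S\cap X_k$, each so small that $K$ and $f(K)$ lie in one standard chart centred on $X_k$. Write the points of this chart as $(a,b)$, where $a$ is the coordinate in the lineality space and $X_k=\{b=b_0\}$. Let $f_1$ be the $a$-component of $f$. Choose a smooth function $h(a)$ close to $f_1(a,b_0)$, and a small vector $u$ outside the null set $\{a-h(a):(a,b_0)\in K\}$. Add to $f_1$ the function
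\[
 \beta(a,b)\,\bigl(h(a)+u-f_1(a,b_0)\bigr),
\]
where $\beta$ is a cut-off function equal to $1$ on $K$. This is a small slide, after which $K$ contains no fixed point. Treating the sets $K$ in turn, we clear $S\cap X_k$.

By induction on $k$ we may thus assume that $\Fix f$ misses $S$. Then the sets $\Fix f\cap(U_i\setminus\bigcup_{j<i}U_j)$ are open and closed in $\Fix f$, and each has index zero by the claim.
\end{proof}

\section{The intersection-theoretic side}

In this section we identify $\deg(\Gamma_\psi\cdot\Delta)$ with an index, first on fans and then globally.

\subsection{Linear maps}

Let $Y$ be a matroid fan, with an arbitrary unimodular fan structure. Its closure $\overline Y$ in the tropical toric variety of this fan is the \emph{canonical compactification} (see e.g.\ \cite{AP}). It has a sedentarity stratum $O_\sigma$ for each cone $\sigma$, along which it is locally the product of $\T^{\dim\sigma}$ and the star of $\sigma$ modulo its span. So $\overline Y$ is a compact smooth variety.

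For a ray generator $\nu$, let $h_\nu$ be the conewise linear function which is $1$ on $\nu$ and $0$ on the other generators. Near $O_\sigma$, a superform is a pullback from $O_\sigma$. By compactness, this has the following consequence.
\begin{equation}\label{eq:basic}
\parbox{0.85\linewidth}{For each form $\alpha$ on $\overline Y$ there is an $R$ such that contraction with $\nu$, in the $d'$- or the $d''$-variables, kills $\alpha$ on $\{h_\nu>R\}$.}
\end{equation}
In particular, a form of bidegree $(k,\ast)$ or $(\ast,k)$ has compact support on each $k$-dimensional cone. So integration over a balanced subfan is defined on cohomology.

The next lemma is a version of the tropical Poincar\'e-Lelong formula \cite{Lag}; compare \cite[Theorem C]{GS}.

\begin{lemma}\label{lem:PL}
Let $g$ be integer linear on each cone of $Y$. There is a $d''$-closed $(1,1)$-form $\omega$ on $\overline Y$ such that
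\[
 \int_Z\omega\wedge\alpha=\int_{g\cdot Z}\alpha
\]
for all balanced weighted subfans $Z$ of dimension $k$ and all $d''$-closed $(k-1,k-1)$-forms $\alpha$ on $\overline Y$.
\end{lemma}

\begin{proof}
Choose linear functions $\ell_\sigma$ equal to $g$ on $\sigma$, and a smooth partition of unity $(\chi_\sigma)$ subordinate to the open sets $\bigcup_{\kappa\subset\sigma}O_\kappa$. Put $\tilde g=\sum\chi_\sigma\ell_\sigma$ and $u=g-\tilde g$. Near $O_\sigma$, both $\tilde g-\ell_\sigma$ and $g-\ell_\sigma$ are constant in the directions of $\sigma$. Hence $\omega=d'd''\tilde g$ extends to $\overline Y$. Moreover, on a facet $\sigma$ of $Z$ the form $\gamma=d'u\wedge\alpha$ is smooth with compact support, and $d''\gamma=\omega\wedge\alpha$. Stokes' theorem gives
\[
 \int_\sigma\omega\wedge\alpha=\sum_\kappa\int_\kappa\iota(v_{\sigma/\kappa})\gamma .
\]
Here $\kappa$ runs through the facets of $\sigma$, $v_{\sigma/\kappa}$ is the generator of $\sigma$ outside $\kappa$, and $\iota$ is contraction in the $d'$-variables.

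Fix $\kappa$, and let $w_\sigma$ be the weights of $Z$. By balancing, $v=\sum_\sigma w_\sigma v_{\sigma/\kappa}$ is tangent to $\kappa$. On $\kappa$ we have $d'u\wedge\alpha=0$ for degree reasons, so $d'u\wedge\iota(v)\alpha=(\partial_vu)\alpha$. The total integrand on $\kappa$ is therefore
\[
 \Bigl(\sum_\sigma w_\sigma\partial_{v_{\sigma/\kappa}}u-\partial_vu\Bigr)\alpha .
\]
The smooth function $\tilde g$ cancels in the bracket, which leaves the weight of $\kappa$ in $g\cdot Z$.
\end{proof}

Let $\Psi$ be an integer linear endomorphism of a matroid fan $\Sigma$. For $t>0$ we regard $t\Psi$ as a slide of $\Psi$. Thus its framing is $\Psi^*$, independently of $t$.

\begin{proposition}\label{prop:linear}
For all $t\neq1$ sufficiently close to $1$, we have $\ind(t\Psi)=\deg(\Gamma_\Psi\cdot\Delta)$.
\end{proposition}

\begin{proof}
Give $Y=\Sigma\times\Sigma$ a unimodular fan structure in which $\Gamma=\Gamma_\Psi$ and $\Delta$ are subfans and the $g_i$ of \eqref{eq:cut} are linear on cones. Let $\omega_i$ correspond to $g_i$ under Lemma~\ref{lem:PL}, and put $\eta=\omega_1\wedge\dots\wedge\omega_n$. Repeated use of the lemma shows that $\eta$ is Poincar\'e dual on $\overline Y$ to integration over $\Delta$, and that $\int_\Gamma\eta=\deg(\Gamma\cdot\Delta)$.

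By \eqref{eq:duality}, integration over $\Delta$ also defines a class in $H_{\overline\Delta}(\overline Y)$, which restricts to $\tau$ on $Y$. The function $(x,x')\mapsto x-x'$ vanishes on $\Delta$. So it extends continuously to the open set $\bigcup_{\sigma\subset\Delta}O_\sigma$, and $|x-x'|<1$ defines a neighbourhood of $\overline\Delta$. Represent the class by a closed form $\theta$ supported in this neighbourhood. Then $\theta$ is cohomologous to $\eta$ on $\overline Y$, so
\begin{equation}\label{eq:theta}
 \int_\Gamma\theta=\deg(\Gamma\cdot\Delta).
\end{equation}

Let $\gamma_t=(\id,t\Psi)\colon\Sigma\to Y$. This framed map acts on superforms: coefficients and $d''$-variables are pulled back by $(\id,t\Psi)$, and $d'$-variables by $(\id,\Psi)$. If $1-t\Psi$ is invertible, then $|x-t\Psi x|\le1$ defines a compact set, so $\int_\Sigma\gamma_t^*\theta=\ind(t\Psi)$. This applies to all $t\ne1$ near $1$. For $t=1$ the integral is \eqref{eq:theta}. It remains to show that it is constant near $t=1$.

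By Cartan's formula, $\frac{d}{dt}\gamma_t^*\theta=d''\beta_t$, where $\beta_t$ is the pullback of the $d''$-contraction of $\theta$ with $(0,\Psi x)$. Both $\gamma_t^*\theta$ and $\beta_t$ have $d'$-degree $n$. There is a constant $\delta>0$ such that, for every $x\in\Sigma\setminus\{0\}$, the smallest cone of $\Gamma$ containing $(x,\Psi x)$ has a generator $\nu=(w,\Psi w)$ with $h_\nu(x,\Psi x)\geq\delta|x|$. The functions $h_\nu$ are Lipschitz, so $h_\nu(\gamma_t(x))\geq\delta|x|/2$ for $t$ in a fixed interval around $1$. For large $|x|$, \eqref{eq:basic} then shows that $d'$-contraction with $w$ kills $\gamma_t^*\theta$ and $\beta_t$ at $x$. As $w\neq0$ is tangent to every facet at $x$, both forms vanish there. So they are supported in a compact set independent of $t$, and Stokes' theorem finishes the proof.
\end{proof}

Together with Lemma~\ref{lem:vanishing}, this shows that $m_x(\psi)=0$ at every degenerate fixed point of a morphism $\psi$.

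\subsection{Compact sets of fixed points}

\begin{proposition}\label{prop:compact}
Let $\psi$ be an endomorphism of $X$ and $f\colon X\to X$ a framed map with compact fixed point set. Suppose that $f=\psi$, as framed maps, near a compact set $K$, and that all fixed points of $f$ outside $K$ are degenerate. Then $K$ contains only finitely many non-degenerate fixed points, and
\[
 \ind(f)=\sum_{x\in K\cap\Fix\psi}m_x(\psi).
\]
\end{proposition}

\begin{proof}
Let $x\in K$ be fixed, and write $\psi$ as in \eqref{eq:local}. The conditions on the $C_{ij}$ give a constant $R>0$ with $\max\psi_2(y,z)\le\max z+R-1$ near $x$, where $\max$ denotes the largest coordinate. Choose $\epsilon>0$ such that $D$ has no eigenvalue in $(1,\frac1{1-\epsilon}]$ and Proposition~\ref{prop:linear} applies to $D$ with $t=1-\epsilon$. For a continuous function $\beta$ with values in $[0,1]$ and support in a small neighbourhood $W$ of $x$, consider the slide
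\[
 f_\beta(y,z)=\bigl((1-\epsilon\beta)Dy,\ \psi_2(y,z)-\beta R\,\mathbf 1\bigr).
\]

We claim that, if $W$ is small, every fixed point $x'=(y,z)\ne x$ of $f_\beta$ in $W$ is degenerate, whatever $\beta$ is. Let $J$ be the set of $j$ with $z_j$ finite. Then $L_{x'}\supset\R y\oplus\R^J$. The map $D_{x'}f_\beta$ is the differential of $\psi$ in these coordinates. It acts on $\R^J$ by the submatrix $C_J=(C_{ij})_{i,j\in J}$, and modulo $\R^J$ by $D$.
\begin{itemize}
\item If $y\neq0$, then $(1-\epsilon\beta)Dy=y$ forces $Dy=y$. So $D_{x'}f_\beta-1$ maps $\R y\oplus\R^J$ into $\R^J$ and has a kernel.
\item If $y=0$, then $J\neq\emptyset$ and $(C_J-1)z_J=\beta R\,\mathbf 1-b_J$. The right side is bounded independently of $W$, whereas $|z_J|$ is as large as we like for small $W$. So $C_J-1$ has a kernel.
\end{itemize}
This proves the claim. Taking $\beta=0$ and using the compactness of $K$, we see that there are only finitely many non-degenerate fixed points.

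At each of them, replace $f$ by $f_\beta$, with disjoint sets $W$ and with $\beta=1$ near $x$. This does not change $\ind(f)$. Near $x$ we now have the map $((1-\epsilon)Dy,\psi_2-R\,\mathbf 1)$. It lowers $\max z$ by at least $1$, so $x$ is an isolated fixed point. It remains isolated as we slide $R$ to $+\infty$. We arrive at the product of $(1-\epsilon)D$ with a constant map of $\T^r$. The latter has index $1$ by Lemma~\ref{lem:trace}. Hence $x$ contributes $m_x(\psi)$, by Proposition~\ref{prop:linear}. The other fixed points form a compact set of degenerate points, which contributes zero by Lemma~\ref{lem:vanishing}.
\end{proof}

\subsection{Fixed points near infinity}

\begin{definition}\label{def:finite}
Let $X$ have no points of higher sedentarity. The pair $(X,\psi)$ is of \emph{finite type} if
\begin{enumerate}
\item $X$ is the support of a finite polyhedral complex $\QQ$, whose cells are closed in $X$ and isomorphic to rational polyhedra containing no line;
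\item $\QQ$ has a finite subdivision $\PP$, each of whose cells is mapped by $\psi$ into a cell of $\QQ$.
\end{enumerate}
Eigenvalues at infinity refer to the cells of $\QQ$.
\end{definition}

The map $\psi$ is affine on each $P\in\PP$, with linear part $\Psi_P$, say. Each eigenvalue at infinity is an eigenvalue of some $\Psi_P$, so there are finitely many.

We now construct a scaling flow. Triangulate the homogenising cones of the cells of $\QQ$ compatibly. For instance, subdivide them barycentrically, using an interior point of each cell and the sum of the primitive generators of each face of a recession cone. The resulting cells of $X$ have the form $\operatorname{conv}(v_0,\dots,v_k)+\operatorname{cone}(r_1,\dots,r_l)$, and a point of such a cell is uniquely $x=b(x)+\sum y_jr_j$ with $b(x)$ in the first summand. Put
\[
 s_t(x)=b(x)+t\sum y_jr_j,\qquad \rho(x)=\sum y_j\qquad(t\geq0).
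\]
The function $\rho$ is continuous and proper, and $\rho\circ s_t=t\rho$. For $t>0$ the map $s_t$ preserves the relative interior of every cell of $\QQ$. Hence $s_t\psi$ is a slide of $\psi$ for all $t\ge0$. On a simplicial fan we use the fan itself, so that $s_t(x)=tx$.

\begin{lemma}\label{lem:escape}
Let $x_k$ be a fixed point of $s_{t_k}\psi$, with $\rho(x_k)\to\infty$ and $t_k\to t<\infty$. Then $t>0$ and $1/t$ is an eigenvalue at infinity. If $t=1$, then infinitely many $x_k$ are degenerate.
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $t_k>0$ and that all $x_k$ lie in the relative interiors of fixed cells $P\in\PP$ and $Q\in\QQ$. Then $\psi(x_k)$ lies in the relative interior of $Q$, so $P\cup\psi(P)\subset Q$. In $Q$ we have $x_k=t_k\Psi_Px_k+O(1)$. A limit point $v$ of $x_k/|x_k|$ lies in the recession cone of $P$ and satisfies $t\Psi_Pv=v$. This proves the first statement. For the second, note that $v\in L_{x_k}$ and that $D_{x_k}(s_{t_k}\psi)$ maps $v$ to $\Psi_Pv$.
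\end{proof}

Consequently
\[
 I(t)=\ind(s_t\psi)
\]
is defined and locally constant on the complement in $[0,\infty)$ of the inverses of the positive eigenvalues at infinity.

\begin{proposition}\label{prop:one}
Only finitely many $m_x(\psi)$ are non-zero, and $I(t)=\deg(\Gamma_\psi\cdot\Delta)$ for all $t\neq1$ sufficiently close to $1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:escape} there are $\epsilon,R>0$ such that, for $|t-1|\le\epsilon$, all fixed points of $s_t\psi$ with $\rho>R$ are degenerate. We may assume that $I(t)$ is defined for $0<|t-1|\le\epsilon$. For such a $t$, choose a continuous function $a$ with values between $1$ and $t$, equal to $1$ on $\{\rho\le R+1\}$ and to $t$ on $\{\rho\geq R+2\}$. The map $f(x)=s_{a(x)}\psi(x)$ differs from $s_t\psi$ by a compactly supported slide, so $\ind(f)=I(t)$. Now apply Proposition~\ref{prop:compact} with $K=\{\rho\le R\}$. The fixed points of $\psi$ outside $K$ have $m_x(\psi)=0$.
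\end{proof}

\section{The trace side}

It remains to express the indices of the previous section as traces.

\subsection{Compact varieties and varieties of finite type}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Proposition~\ref{prop:compact} with $K=X$ gives $\deg(\Gamma_\psi\cdot\Delta)=\ind(\psi)$. Lemma~\ref{lem:trace} with $N=X$ gives $\ind(\psi)=\Lambda(\psi)$. Finally, $H_c(X)=H(X)$.
\end{proof}

\begin{proposition}\label{prop:ends}
Let $(X,\psi)$ be of finite type. Then $I(0)=\Lambda(\psi)$. If $\psi$ is proper, then $I(t)=\Lambda^{\BM}(\psi)$ for large $t$. Hence $\deg(\Gamma_\psi\cdot\Delta)-\Lambda(\psi)$ is the sum of the jumps of $I$ in $(0,1)$, and $\Lambda^{\BM}(\psi)-\deg(\Gamma_\psi\cdot\Delta)$ is the sum of its jumps in $(1,\infty)$.
\end{proposition}

\begin{proof}
The map $s_0\psi$ is homotopic to $\psi$ and has image in the interior of $N=\{\rho\le1\}$. The flow shows that $H(X)\to H(N)$ is an isomorphism. So $I(0)=\Lambda(\psi)$ by Lemma~\ref{lem:trace}.

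Let $\psi$ be proper. On each $P\in\PP$ the affine map $\psi$ is proper, so $\rho\circ\psi$ grows at least linearly in $\rho$. For large $t$ there is therefore an $R>0$ such that $f=s_t\psi$ satisfies $\rho(f(x))\geq2\rho(x)$ on $E=\{\rho\geq R\}$. Put
\[
 N=\{\rho\le3R\},\quad A=N\cap E,\quad g(x)=s_{a(x)}f(x),\quad a(x)=\min\Bigl(1,\frac{2R}{\rho(f(x))}\Bigr).
\]
Then $g(N)\subset\{\rho\le 2R\}$ and $g(A)\subset\{\rho=2R\}$. The fixed points of $g$ in $N\setminus A$ are exactly those of $f$, and $g=f$ near them. Lemma~\ref{lem:trace} gives $I(t)=\Lambda(g;N)-\Lambda(g;A)$, the alternating trace of $g^*$ on $H(N,A)$.

The flow gives isomorphisms $H(N,A)\cong H(X,E)\cong H_c(X)$. Under the first, $g^*$ corresponds to $f^*$, since $g$ and $f$ are homotopic as maps $(N,A)\to(X,E)$. Under the second, $f^*$ corresponds to $\psi^*$, since $f$ is properly homotopic to $\psi$. Thus $I(t)=\Lambda^{\BM}(\psi)$. The last statement follows from Proposition~\ref{prop:one}.
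\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In case (a), $I$ has no jump in $(1,\infty)$. In case (b), it has no jump in $(0,1)$.
\end{proof}

\subsection{Matroid fans}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
Let $V$ be the span of $\Sigma$. Locally affine functions on a fan are affine, so $\psi(x)=\Psi x+b$, and $(\Sigma,\psi)$ is of finite type. Write $V=V_+\oplus V_-$ with $V_-$ invariant. Fix $t<1$ close to $1$. Then there are $\mu>1$ and norms on $V_\pm$ with
\[
 |t\Psi x_+|\geq\mu|x_+|,\qquad |t\Psi x_-|\le\mu^{-1}|x_-|.
\]
Put $|x|=\max(|x_+|,|x_-|)$. The maps $x\mapsto\Psi x+sb$, $0\le s\le1$, are endomorphisms of $\Sigma$, as one sees by conjugating $\psi$ with dilations. So the maps $t(\Psi x+sb)$, all framed by $\Psi^*$, form a homotopy. Its fixed points are bounded because $1-t\Psi$ is invertible. By Proposition~\ref{prop:one}, $\deg(\Gamma_\psi\cdot\Delta)=\ind(t\Psi)$.

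For $0\le\delta\le1$ put
\[
 N=\{x\in\Sigma:|x|\le3\},\qquad A_\delta=\{x\in N:|x_+|\geq1,\ |x_-|\le\delta|x_+|\}.
\]
Consider the slide $g(x)=\min(t,2/|\Psi x|)\,\Psi x$. We have $g(N)\subset\inte N$, $g(A_1)\subset\inte A_1$ and $g(A_\delta)\subset A_{\delta/\mu^2}$. A non-zero fixed point of $g$ is an eigenvector of norm $2$ with eigenvalue greater than $1/t$, so it lies in $A_0$. Lemma~\ref{lem:trace} gives
\[
 \ind(t\Psi)=\Lambda(g;N)-\Lambda(g;A_1).
\]

Sliding to the origin shows that $H(N)=\Omega_0=H(N\cap V_+)$. Next, $H(A_0)$ is the direct limit of the $H(A_\delta)$ as $\delta\to0$, and for each $\delta>0$ some power of $g$ maps $A_1$ into $A_\delta$. Hence every element of the kernel or cokernel of $H(A_1)\to H(A_0)$ is killed by a power of $g^*$. It follows that $\Lambda(g;A_1)=\Lambda(g;A_0)$.

So $\ind(t\Psi)$ is the alternating trace of $g^*$ on $H(N\cap V_+,A_0)$. As in the proof of Proposition~\ref{prop:ends}, dilations identify this group with $H_c(\Sigma\cap V_+)$, and $g^*$ with $\Psi^*$.
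\end{proof}

\subsection{Varieties in a vector space}

Let $X$ and $\psi$ be as in Theorem~\ref{thm:embedded}. The global integer affine functions modulo constants form a lattice of finite rank, since they are determined by their slopes on finitely many polyhedra. We re-embed $X$ into a vector space $V$ using a basis of this lattice. Then $X$ spans $V$ affinely, and $\psi$ is the restriction of an affine map. Its linear part $\Psi$ has the eigenvalues counted in the theorem. Let $L=\bigcap_xL_x$ be the lineality space of $X$; it is rational, and it is trivial if it was so in the original embedding.

\begin{lemma}\label{lem:rigid}
If $\psi$ is proper, then $\Psi$ is invertible, $\Psi L=L$, and all eigenvalues of $\Psi$ on $V/L$ have modulus at least $1$.
\end{lemma}

\begin{proof}
Let $k=\dim\psi(X)$. The fibre over a general point of a $k$-dimensional cell of $\psi(X)$ is a union of connected components of a transversal intersection of $X$ with a rational affine subspace. So it is a non-empty tropical cycle of dimension $n-k$ with positive weights. As it is compact, $k=n$. Thus $\psi_*[X]$ is a non-zero $n$-cycle in $X$. Matroid fans are irreducible \cite[Lemma 2.4]{FR} and $X$ is connected, so $\psi(X)=X$. Hence $\Psi$ is invertible and $\Psi L=L$.

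Now $\Psi$ permutes the finitely many stars $\Sigma_x\subset V$, so a power $\Phi$ of $\Psi$ preserves each of them. Fix $x$ and identify $\Sigma_x$ with $\Sigma_M$. The star of $\Sigma_M$ at $w$ is $\Sigma_{M_w}$, where $M_w$ is the initial matroid \cite[Lemma 2.2]{FR}, and a loopless matroid is determined by its fan. So two points have the same star exactly if they lie in the same relatively open cone of the normal fan of the matroid polytope. These cones form the coarse subdivision of $\Sigma_M$ \cite{AK}, and we conclude that $\Phi$ permutes them (for the role of this subdivision in the study of automorphisms, see \cite{SW}). Modulo $L_x$ they are pointed and rational, so their rays span $T_x/L_x$. A power of $\Phi$ multiplies the primitive generator of each ray by a positive integer. Therefore all eigenvalues of $\Phi$ on $T_x/L_x$ have modulus at least $1$.

Let $V_<$ be the largest $\Psi$-invariant subspace on which all eigenvalues have modulus less than $1$. We have shown that $T_x\cap V_<\subset L_x$ for every $x$. For $y$ near $x$ we have $L_x\subset L_y\subset T_y\subset T_x$. So $T_x\cap V_<$ is locally constant in $x$, hence constant. The spaces $T_x$ are $\Phi$-invariant and span $V$, so this constant space is $V_<$. Thus $V_<\subset L$.
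\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
In both cases $\psi$ is proper. Split the lattice so that $X=L\times X'$, with $X'\subset V/L$ smooth. Then
\[
 \psi(l,x')=(\Psi_Ll+h(x'),\ \psi'(x')),
\]
where $h$ is affine and $\psi'$ is proper, with linear part $\Psi'$. The pair $(X',\psi')$ is of finite type, and its eigenvalues at infinity are eigenvalues of $\Psi'$. By Lemma~\ref{lem:rigid}, none lies in $(0,1)$. If $\psi$ is an automorphism, then $\det\Psi'=\pm1$, so all eigenvalues of $\Psi'$ have modulus $1$. Theorem~\ref{thm:finite} gives $\deg(\Gamma_{\psi'}\cdot\Delta)=\Lambda^{\BM}(\psi')$ in case (a), and $\deg(\Gamma_{\psi'}\cdot\Delta)=\Lambda(\psi')$ in case (b). Moreover, the eigenvalues counted by $c(\psi)$ in case (a), and by $e(\psi)$ in case (b), all belong to $\Psi_L$. This already proves the last assertion of the theorem.

At a fixed point $(l,x')$, the diagonal of $L\times\Sigma_{x'}$ is cut out by the functions $g_i$ for $\Sigma_{x'}$, together with the maxima of corresponding coordinates on the two copies of $L$. Pull these back to $L\times\Sigma_{x'}$ and use \eqref{eq:cut}. The $g_i$ cut out $L\times\{0\}$ with weight $m_{x'}(\psi')$, and on $L\times\{0\}$ the remaining functions have intersection number $d=|\det(1-\Psi_L)|$. So $m_{(l,x')}(\psi)=d\,m_{x'}(\psi')$. If $d\neq0$, each fixed point of $\psi'$ lifts to exactly one fixed point of $\psi$. In all cases,
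\[
 \deg(\Gamma_\psi\cdot\Delta)=d\cdot\deg(\Gamma_{\psi'}\cdot\Delta).
\]

For the traces, slide $\psi$ properly along $L$ to the map $\Psi_L\times\psi'$. On $\Omega_X=\Omega_L\boxtimes\Omega_{X'}$, the resulting framing differs from the product framing by terms which raise the degree in $\Omega_{X'}$. These do not affect traces. By the K\"unneth formula,
\[
 \Lambda(\psi)=\Lambda(\Psi_L)\Lambda(\psi'),\qquad\Lambda^{\BM}(\psi)=\Lambda^{\BM}(\Psi_L)\Lambda^{\BM}(\psi').
\]
Finally, $H(L)=\bigwedge L^*$ and $H_c(L)=\bigwedge L^*\otimes H_c^{\dim L}(L,\R)$. With $c$ and $e$ counted for $\Psi_L$, this gives
\[
 \Lambda(\Psi_L)=\det(1-\Psi_L)=(-1)^ed,\qquad
 \Lambda^{\BM}(\Psi_L)=\sgn\det(-\Psi_L)\,\det(1-\Psi_L)=(-1)^cd,
\]
because $\sgn\det(-\Psi_L)=(-1)^{c+e}$ when $d\neq0$. The theorem follows.
\end{proof}

We finish by showing that Theorem~\ref{thm:embedded} does not extend to abstract varieties, whatever sign is chosen.

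\begin{example}\label{ex:twisted}
Let $B$ be the matrix of Example~\ref{ex:cat}, so that $\det(1-B)=-1$ and $\det(1+B)=5$. Let $X$ be the quotient of $\R\times\R^2$ by $(s,v)\sim(s+1,-v)$, and put $\psi(s,v)=(-s,Bv)$. This is an automorphism of finite type of a connected variety. Its fixed points are $(0,0)$ and $(\frac12,0)$, so
\[
 \deg(\Gamma_\psi\cdot\Delta)=2\,|\det(1-B)|+2\,|\det(1+B)|=12.
\]
The cohomology of $X$ is the invariant part of that of the double cover $S^1\times\R^2$. So each trace is the average over the two lifts of $\psi$. These act by $\pm B$ on $\R^2$, and on the circle by a reflection, whose alternating trace is $4$. Hence
\[
 \Lambda(\psi)=\Lambda^{\BM}(\psi)=\tfrac12\bigl(4\cdot(-1)+4\cdot5\bigr)=8.
\]
\end{example}

\begin{thebibliography}{Rau23b}

\bibitem[AK06]{AK} F.~Ardila and C.~Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B 96 (2006).

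\bibitem[AP21]{AP} O.~Amini and M.~Piquerez, \emph{Homology of tropical fans}, preprint (2021).

\bibitem[Dol65]{Dold} A.~Dold, \emph{Fixed point index and fixed point theorem for Euclidean neighborhood retracts}, Topology 4 (1965).

\bibitem[FR13]{FR} G.~Fran\c{c}ois and J.~Rau, \emph{The diagonal of tropical matroid varieties and cycle intersections}, Collect. Math. 64 (2013). arXiv:1012.3260.

\bibitem[GM93]{GM} M.~Goresky and R.~MacPherson, \emph{Local contribution to the Lefschetz fixed point formula}, Invent. Math. 111 (1993).

\bibitem[GS23]{GS} A.~Gross and F.~Shokrieh, \emph{A sheaf-theoretic approach to tropical homology}, J. Algebra (2023). arXiv:1906.09245.

\bibitem[IMT15]{IMT} Y.~Ike, Y.~Matsui and K.~Takeuchi, \emph{Hyperbolic localization and Lefschetz fixed point formulas for higher-dimensional fixed point sets}, arXiv:1504.04185.

\bibitem[JSS19]{JSS} P.~Jell, K.~Shaw and J.~Smacka, \emph{Superforms, tropical cohomology, and Poincar\'e duality}, Adv. Geom. 19 (2019). arXiv:1512.07409.

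\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer (1990).

\bibitem[Lag12]{Lag} A.~Lagerberg, \emph{Super currents and tropical geometry}, Math. Z. 270 (2012).

\bibitem[Rau20a]{RauPH} J.~Rau, \emph{The tropical Poincar\'e-Hopf theorem}, arXiv:2007.11642.

\bibitem[Rau20b]{RauLH} J.~Rau, \emph{On the tropical Lefschetz-Hopf trace formula}, arXiv:2010.07901.

\bibitem[Sha13]{Shaw} K.~Shaw, \emph{A tropical intersection product in matroidal fans}, SIAM J. Discrete Math. 27 (2013). arXiv:1010.3967.

\bibitem[SW23]{SW} K.~Shaw and A.~Werner, \emph{On the birational geometry of matroids}, Comb. Theory 3 (2023).

\end{thebibliography}

\end{document}
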